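\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\ko}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\title[Stable Godeaux surfaces with large torsion]{Gorenstein stable Godeaux surfaces with large torsion, by restriction to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

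\begin{document}

\begin{abstract}
A theorem of Franciosi and Rollenske states that Gorenstein stable Godeaux surfaces with torsion of given order $d\geq3$ have an irreducible moduli space and are smoothable. We give a short proof for $d=4,5$, and for $d=3$ outside one explicit family. The exception is necessary: no surface in this family is smoothable, so for $d=3$ the original statement is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Godeaux surface is a surface of general type with $K_X^2=1$ and $p_g(X)=q(X)=0$. By the work of Miyaoka and Reid \cite{miyaoka76,reid78}, the torsion subgroup $T(X)$ of $\Pic(X)$ is cyclic of order $d\leq5$, and each of the values $d=3,4,5$ gives one irreducible family.

The main result of Franciosi and Rollenske \cite[Theorem~A]{FR} carries this over to Gorenstein stable Godeaux surfaces: for each of $d=3,4,5$ the moduli space is asserted to be irreducible, and all the surfaces to be smoothable. Our aim is a simpler proof. However, \emph{the statement cannot be proved as it stands, because it is false for $d=3$}. We prove it with exactly the necessary exceptions, which are the following.

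Let $u,v$, $y_0,y_1,y_2$, $z_0,z_1,z_2$ be coordinates on $\IP(1^2,2^3,3^3)$, with indices in $\IZ/3$. Let $\sigma$ act by $(u,v,y_i,z_i)\mapsto(\zeta u,\zeta^{-1}v,y_{i+1},z_{i+1})$, where $\zeta$ is a primitive cube root of unity. Given forms $p_0,q_0\in\IC[u,v]$ of degrees $2$ and $4$, put $p_i=\sigma^ip_0$ and $q_i=\sigma^iq_0$, and define $Y$ by
\begin{equation}\label{eq: exceptional}
y_jy_k=y_iz_i=0,\qquad z_jz_k=y_i(-y_i^2+p_iy_i+q_i),\qquad z_0+z_1+z_2=u^3+v^3,
\end{equation}
where $\{i,j,k\}=\{0,1,2\}$. We call a Gorenstein stable Godeaux surface \emph{exceptional} if it is isomorphic to $Y/\langle\sigma\rangle$ for some $p_0,q_0$ such that $u^2v^2$ has non-zero coefficient in $q_0$. Exceptional surfaces are non-normal and have torsion group $\IZ/3$.

\begin{thmA}
For $d=4$ and for $d=5$, the moduli space of Gorenstein stable Godeaux surfaces with $|T(X)|=d$ is irreducible, and every such surface is smoothable. For $d=3$ the same holds for the surfaces that are not exceptional.
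\end{thmA}

\begin{thmB}
Exceptional surfaces exist, for example for $p_0=0$ and $q_0=u^2v^2$, and none of them is smoothable. The moduli space of Gorenstein stable Godeaux surfaces with $|T(X)|=3$ has exactly two irreducible components.
\end{thmB}

The example is a del Pezzo surface of degree one in which two $(-1)$-curves meeting in three points are glued to each other, with the three points permuted cyclically. It is a relative of Rollenske's simply connected non-smoothable surfaces \cite{rollenske16}, where two nodal anticanonical curves are glued. It is missing from the classification in \cite[Table~1]{FPR}. (We quote \cite{FR} and \cite{FPR} from their arXiv versions.)

Like \cite{FR}, we follow Reid's strategy of describing the canonical ring of the torsion cover through a linear section. In \cite{FR} the section is a curve, whose ring is computed degree by degree. The lifting of relations and syzygies to the surface is then taken from \cite{reid78}, and the structure of $T(X)$ from \cite{FPR}. We cut with two paracanonical curves instead. They meet in one reduced point, so the quotient is a monoid algebra which can be read off from Riemann--Roch. The structure of $T(X)$ and the equations for $d=4,5$ then take a few lines each. For $d=3$ and general $X$ we normalise one product $y_1y_2$ and get the other equations by division. Following the degenerations of this product leads to the exceptional surfaces.

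The equations of the main family for $d=3$ are Reid's parallel unprojection equations \cite{reid-unproj}, slightly extended. In the account \cite[\S2]{CU}, their completeness is deduced from \cite{reid78} and the smoothness of the general member is checked by computer. Here both are proved directly. We use no result of \cite{FR} or \cite{FPR}, and from \cite{reid78} only the existence of one surface for each $d$.

\section{Notations and conventions}\label{sec: conventions}

We work over $\IC$ and write line bundles additively. Throughout, $B=\IC[u,v]$ and $\gm=(u,v)$. The part of degree $m$ of a graded ring $R$ is $R_m$.

\subsection{Stable surfaces}
A \emph{Gorenstein stable surface} is a connected projective surface $X$ with semi-log-canonical (slc) singularities such that $K=K_X$ is an ample Cartier divisor. In particular, $X$ is reduced and Cohen--Macaulay. It is \emph{Godeaux} if $K^2=1$ and $h^1(\ko_X)=h^2(\ko_X)=0$. It is \emph{smoothable} if it is a fibre of a flat projective family over a smooth connected curve with smooth general fibre. We refer to \cite{kollar23} for the moduli space, and use the following facts.
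\begin{enumerate}
\item For a line bundle $N$ one has $\chi(N)=\chi(\ko_X)+\frac12N(N-K)$ \cite[Thm.~3.1]{LR16}. If $N$ is ample, then $H^i(K+N)=0$ for $i>0$ \cite[Thm.~1.8]{fujino14}.
\item In a flat projective family, the fibres that are Gorenstein stable Godeaux surfaces form an open set. For the slc condition see \cite[Prop.~A.1.1]{AH}; the other conditions are standard.
\item For $d=3,4,5$ there is a Godeaux surface with canonical singularities and $|T(X)|=d$ \cite{reid78}.
\end{enumerate}

\section{Paracanonical curves and their intersection point}

Let $X$ be a Gorenstein stable Godeaux surface such that $T=T(X)$ has at least three elements. Since $K$ is ample and Cartier with $K^2=1$, the surface $X$ is integral. The first lemma is standard (compare \cite[\S3]{FR}).

\begin{lem}\label{lem: cohomology}
For $0\neq a\in T$ the system $|K+a|$ consists of one integral curve $C_a$, and any two of these curves meet in a single reduced point. For all $\tau\in T$ we have $H^1(mK+\tau)=0$ for $m\in\IZ$, and $h^0(mK+\tau)=1+\binom m2$ for $m\geq2$.
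\end{lem}

\begin{proof}
A non-trivial torsion bundle has no sections, so $h^0(K+a)=1+h^1(K+a)\geq1$. Any $C_a\in|K+a|$ is Cohen--Macaulay with $KC_a=1$, hence integral, and it has arithmetic genus $2$. For $b\neq0,a$ the curves $C_a$ and $C_b$ are distinct and $C_aC_b=1$. As $H^0(a-b)=0$, the space $H^0(K+a)$ injects into the sections of a line bundle of degree $1$ on $C_b$. Two independent sections of such a bundle would give $C_b\cong\IP^1$. Thus $h^0(K+a)=1$ and $h^1(K+a)=0$. The rest follows from $q(X)=0$, Kodaira vanishing, Serre duality and Riemann--Roch.
\end{proof}

Fix distinct non-zero $a,b\in T$, let $u,v$ be equations of $C_a,C_b$, and let $P=C_a\cap C_b$. Trivialise the fibres at $P$ of $K$ and of all $\tau\in T$. There are unique isomorphisms $\tau\otimes\tau'\cong\tau+\tau'$ compatible with these trivialisations. They make
\[R=\bigoplus_{m\geq0,\ \tau\in T}H^0(X,mK+\tau)\]
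a commutative $B$-algebra, graded by the \emph{degree} $m$ and the \emph{weight} $\tau$. Evaluation at $P$ is a homomorphism from $R$ to the monoid algebra $\IC[\IN\times T]$. Let $A$ be its image.

\begin{prop}\label{prop: point}
The $B$-module $R$ is free and $R/\gm R=A$. The algebra $A$ is spanned by the monomials $(m,\tau)$ with $\tau\in\Gamma_m$, where $\Gamma_m=T$ for $m\geq4$ and
\[\Gamma_0=\{0\},\quad\Gamma_1=T\setminus\{0,a,b\},\quad\Gamma_2=\{a,b,a+b\},\quad\Gamma_3=T\setminus\{a+b\}.\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem: cohomology}, the Koszul sequence
\[0\to\ko_X(-C_a-C_b)\to\ko_X(-C_a)\oplus\ko_X(-C_b)\to\mathcal I_P\to0\]
is exact on global sections after twisting by any $mK+\tau$. So $u,v$ is a regular sequence on $R$ which generates the kernel of the evaluation. This proves the first claim. With $h(m,\tau)=h^0(mK+\tau)$, the part of $A$ of bidegree $(m,\tau)$ has dimension
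\[h(m,\tau)-h(m-1,\tau-a)-h(m-1,\tau-b)+h(m-2,\tau-a-b),\]
and we insert the values from Lemma~\ref{lem: cohomology}.
\end{proof}

\begin{cor}\label{cor: cyclic}
The group $T$ is cyclic of order at most $5$.
\end{cor}

\begin{proof}
Since $A$ is a ring, $\Gamma_1+\Gamma_1\subset\Gamma_2$. Hence $|\Gamma_1|\leq3$ and $|T|\leq6$. For $T=\IZ/6$ and $(a,b)=(1,-1)$ we would have $2\in\Gamma_1$ but $4\notin\Gamma_2$. For $T=(\IZ/2)^2$ we would have $a+b\in\Gamma_1$ but $0\notin\Gamma_2$.
\end{proof}

\section{Canonical rings of the torsion covers}\label{sec: rings}

From now on $T=\IZ/d$ and $(a,b)=(1,-1)$. Fix a primitive $d$-th root of unity $\zeta$ and let $\sigma$ act on elements of weight $\tau$ by $\zeta^\tau$. Then $R$ is the canonical ring of the \'etale cover $Y\to X$ defined by $T$. So $Y=\Proj R$, the group $\langle\sigma\rangle$ acts freely on $Y$, and $X$ is the quotient.

Since $R$ is free over $B$, Nakayama's lemma gives the usual \emph{lifting principle}. Homogeneous lifts of a basis of $A$ form a $B$-basis of $R$. Lifts of generators of $A$ generate the $B$-algebra $R$. Every relation in $A$ lifts to $R$, and lifts of defining relations of $A$ are defining relations of $R$.

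\subsection{The case $|T(X)|=5$}

\begin{thm}\label{thm: 5}
We have $R=B[x_2,x_3]/(f)$, where $x_\tau$ has bidegree $(1,\tau)$ and $f$ is bihomogeneous with $f\equiv x_2^5-x_3^5\bmod\gm$.
\end{thm}

\begin{proof}
Here $\Gamma_1=\{2,3\}$, $\Gamma_2=\{4,0,1\}$ and $\Gamma_3=\{1,2,3,4\}$. So $A$ is generated by the monomials $x_2=(1,2)$ and $x_3=(1,3)$, with the single relation $x_2^5=x_3^5$. Apply the lifting principle.
\end{proof}

\subsection{The case $|T(X)|=4$}

\begin{thm}\label{thm: 4}
We have $R=B[x_2,y_1,y_3]/(f_0,f_2)$, where $x_2,y_1,y_3$ have bidegrees $(1,2),(2,1),(2,3)$, and $f_0,f_2$ are bihomogeneous with
\[f_0\equiv y_1y_3-x_2^4,\qquad f_2\equiv y_1^2-y_3^2\pmod\gm.\]
\end{thm}

\begin{proof}
Here $\Gamma_1=\{2\}$, $\Gamma_2=\{0,1,3\}$ and $\Gamma_3=\{1,2,3\}$. So $A$ is generated by the monomials $x_2,y_1,y_3$, which satisfy the two binomial relations. These define a complete intersection with Hilbert function $1,1,3,3,4,4,\dots$, which is that of $A$. Apply the lifting principle.
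\end{proof}

\subsection{The case $|T(X)|=3$}\label{sec: 3}

For an element named $f_0$ we write $f_i=\sigma^if_0$, and a change of $f_0$ is always applied to the whole orbit. The letters $i,j,k$ denote $0,1,2$ in any order.

We have $\IC[\IN\times T]=\IC[t]^3$, with idempotents $\pi_0,\pi_1,\pi_2$ permuted by $\sigma$. By Proposition~\ref{prop: point}, $A_0=\IC$, $A_1=0$, $A_3$ consists of the vectors with coordinate sum zero, and $A_m=\IC^3t^m$ for all other $m$. Put $y_i=\pi_it^2$ and $z_i=(\pi_{i+1}-\pi_{i+2})t^3$. Then $A$ has the basis
\begin{equation}\label{eq: basis}
1,\quad z_0,\quad z_1,\quad y_i^n,\quad y_i^nz_{i+1}\qquad(n\geq1,\ i=0,1,2)
\end{equation}
and satisfies
\begin{equation}\label{eq: A}
y_jy_k=y_iz_i=0,\qquad z_jz_k=-y_i^3,\qquad z_0+z_1+z_2=0.
\end{equation}
These are defining relations, because they reduce every monomial to a linear combination of \eqref{eq: basis}.

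We will lift them to the following polynomials, which for $q_i=sx_i$ are Reid's \cite{reid-unproj}:
\begin{equation}\label{eq: format}
\begin{aligned}
F_i&=x_iz_i-y_jy_k+r_ix_jx_k,\\
G_i&=y_iz_i-x_jq_k-r_jx_ky_j-r_kx_jy_k,\\
H_i&=z_jz_k-r_iy_i^2-q_iy_i-r_jr_kx_i^2,\\
W&=z_0+z_1+z_2-w.
\end{aligned}
\end{equation}
Here $x_0,r_0,w,q_0\in B[y_0,y_1,y_2]$ have degrees $1,2,3,4$, the form $w$ is invariant, and $y_0$ has coefficient $-1$ in $r_0$. We consider two types of such data:
\begin{itemize}
\item[(I)] $x_0=\delta\xi_0$ and $q_0=s\xi_0$, with $\delta\in\IC$, $\xi_0\in B_1$, and $s\in B[y_0,y_1,y_2]$ invariant of degree $3$;
\item[(II)] $x_0=0$, $r_0=p_0-y_0$ and $w=u^3+v^3$, with $p_0,q_0\in B$. This gives \eqref{eq: exceptional}.
\end{itemize}
For both types, \eqref{eq: format} defines $A$ modulo $\gm$. Moreover $x_jq_k=x_kq_j$, and expanding gives
\begin{align}
y_iF_i-x_iG_i&=x_0x_1q_2+r_0x_1x_2y_0+r_1x_0x_2y_1+r_2x_0x_1y_2-y_0y_1y_2,\label{eq: s1}\\
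x_kH_j&=z_iF_k+y_jG_i-r_kx_jF_i,\label{eq: s2}\\
y_iH_j&=z_kG_i+(q_j+r_jy_j)F_k+r_kx_jG_k.\label{eq: s3}
\end{align}

\begin{thm}\label{thm: 3}
The ring $R$, with its action of $\sigma$, is defined by \eqref{eq: format} with data of type \textup{(I)}, or $X$ is exceptional.
\end{thm}

Lift $y_0$ and $z_0$ to $R$, keeping their names. Then \eqref{eq: basis} is a $B$-basis of $R$. We are free to change $y_0$ by an element of $B_2$, and $z_0$ by an element of $B_1R_2$.

\begin{lem}\label{lem: x}
There is $x_0\in B_1$ such that $y_1y_2\equiv x_0z_0\bmod\gm^2R$ for all choices of lifts.
\end{lem}

\begin{proof}
As $y_1y_2\in\gm R$, we have $y_1y_2\equiv x_0z_0+x_0'z_1\bmod\gm^2R$ with $x_0,x_0'\in B_1$. Changing the lifts does not affect this congruence. As $y_0z_0\in\gm R$, we get $y_0y_1y_2\equiv x_0'y_0z_1$. The left hand side is invariant, so $x_0'y_0z_1\equiv x_1'y_1z_2$. By \eqref{eq: basis}, $x_0'=0$.
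\end{proof}

The ideal $I=(x_0,x_1,x_2)\subset B$ is $\sigma$-stable, so it is $\gm$, $(u)$, $(v)$ or $0$. The next lemma has no content in the general case $I=\gm$.

\begin{lem}\label{lem: degenerate}
We can choose $y_0$ such that $y_1y_2\in IR$.
\end{lem}

\begin{proof}
We begin with an observation. Let $Z$ be $X$ or $C_{\pm1}$, and let $e,\kappa,\kappa'\in R_2$ be bihomogeneous, with $\kappa$ and $\kappa'$ having the same non-zero image in $A$. Then
\begin{equation}\label{eq: cube}
e^3=\kappa^2\kappa'\text{ on }Z\quad\Longrightarrow\quad\kappa=\kappa'\text{ on }Z.
\end{equation}
Indeed, $\kappa-\kappa'$ is a scalar multiple of a monomial in $u,v$. If it is non-zero on $Z$, every component of its zero locus in $Z$ contains $P$. Then the cycles of zeros of $\kappa$ and $\kappa'$ on $Z$ have no common component, so that of $\kappa'$ is divisible by $3$. This is impossible, as its degree with respect to $K$ is $2$.

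Now put $e_\tau=\sum_i\zeta^{-\tau i}y_i$; here the subscript is the weight. The parts of $R_2$ of weights $0,1,2$ are $\langle e_0,uv\rangle$, $\langle e_1,v^2\rangle$, $\langle e_2,u^2\rangle$. Changing $y_0$ amounts to changing $e_0,e_1,e_2$ independently by multiples of $uv,v^2,u^2$. The products $y_jy_k$ span the same space as
\begin{equation}\label{eq: quadrics}
e_0^2-e_1e_2,\qquad e_1^2-e_0e_2,\qquad e_2^2-e_0e_1.
\end{equation}

Suppose $I\subset(u)$. Then the elements \eqref{eq: quadrics} lie in $uR+v^2R_2$. Comparing weights, on the integral curve $C_1$ we have $e_0^2=e_2\kappa$ and $e_2^2=e_0\kappa'$ with $\kappa,\kappa'\in e_1+\IC v^2$. Hence $e_0e_2=\kappa\kappa'$ and $e_0^3=\kappa^2\kappa'$ on $C_1$, and $\kappa=\kappa'$ by \eqref{eq: cube}. After replacing $e_1$ by $\kappa$, all of \eqref{eq: quadrics} lie in $uR$. Symmetrically, if $I\subset(v)$, we move them into $vR$ by adding a multiple of $u^2$ to $e_2$.

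If $I=0$ we make both changes, after which \eqref{eq: quadrics} lie in $uR\cap vR=uvR$. Thus
\[e_1e_2=Q,\qquad e_1^2=e_2\kappa+\beta u^3v,\qquad e_2^2=e_1\kappa'+\beta'uv^3,\]
with $Q\in B[e_0]$, $\kappa,\kappa'\in e_0+\IC uv$ and $\beta,\beta'\in\IC$. Computing $e_1^2e_2$ in two ways gives
\[Qe_1=\kappa\kappa'e_1+\beta'uv^3\kappa+\beta u^3ve_2.\]
The elements $e_0^n,e_0^ne_1,e_0^ne_2$ map to distinct monomials of $A$, so they are independent over $B$. Hence $\beta=\beta'=0$ and $Q=\kappa\kappa'$. Then $e_1^3=\kappa^2\kappa'$, and $\kappa=\kappa'$ by \eqref{eq: cube}. After replacing $e_0$ by $\kappa$, all of \eqref{eq: quadrics} vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: 3}]
If $I\neq0$, it suffices to find lifts $y_0,z_0$, an element $r_0\in R_2$ and an invariant $s\in R_3$ such that
\begin{equation}\label{eq: two}
y_1y_2=x_0z_0+r_0x_1x_2,\qquad y_0y_1y_2=sx_0x_1x_2+\textstyle\sum_ir_ix_jx_ky_i.
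\end{equation}
Indeed, put $q_0=sx_0$ and $w=z_0+z_1+z_2$. Then $F_i=W=0$ in $R$. The $x_i$ are not zero divisors, so \eqref{eq: s1} and \eqref{eq: s2} give $G_i=H_i=0$. As $A_3$ has no invariants, $s$ and $w$ lie in $B_1R_2$, so they are polynomials in $u,v$ and the $y_i$. Reducing $H_0=0$ modulo $\gm$ shows that $y_0$ has coefficient $-1$ in $r_0$. So the data are of type (I), and the lifting principle applies.

\smallskip\noindent\emph{Case $I=\gm$.} The $x_i$ are pairwise linearly independent, so $B_2=x_0B_1+\IC x_1x_2$. Since $y_1y_2-x_0z_0\in B_2R_2$, a change of $z_0$ gives the first equation in \eqref{eq: two}. The invariant element $y_0y_1y_2-\sum_ir_ix_jx_ky_i$ is then divisible by each $x_i$. As $R$ is free over $B$, it is divisible by $x_0x_1x_2$. This is the second equation.

\smallskip\noindent\emph{Case $I=(u)$}; the case $I=(v)$ is symmetric. Rescale $u$ so that $x_i=\zeta^iu$. By Lemmas~\ref{lem: x} and~\ref{lem: degenerate} we can take $z_0=y_1y_2/u$, so that $y_jy_k=\zeta^iuz_i$. The square of $y_0y_1y_2/u=y_0z_0=\zeta y_1z_1$ lies in $y_0y_1R\subset uR$. Since $C_1$ is reduced, $y_0y_1y_2=u^2h$ for some $h$ of bidegree $(4,1)$.

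Let $J=(u,y_0,y_1,y_2)\subset R$. In bidegree $(4,1)$ the ring $R/J$ is spanned by $v\sum\zeta^iz_i$, so $h\equiv\gamma v\sum\zeta^iz_i\bmod J$ for some $\gamma\in\IC$. Then
\[\textstyle\prod_i(y_i-\gamma uv)=u^2\bigl(h-\gamma v\sum\zeta^iz_i+\gamma^2v^2\sum y_i-\gamma^3uv^3\bigr)\in u^2J.\]
Replace $y_0$ by $y_0-\gamma uv$, which preserves $J$ and the condition $y_1y_2\in uR$. Now $y_0y_1y_2\in u^2J$, and averaging over $\langle\sigma\rangle$ gives the second equation in \eqref{eq: two}. The first holds for $z_0=(y_1y_2-r_0x_1x_2)/u$, which is again a lift by Lemma~\ref{lem: x}.

\smallskip\noindent\emph{Case $I=0$.} By Lemma~\ref{lem: degenerate} we may assume $y_jy_k=0$. Let $M_i$ be the $B$-span of the $y_i^n$ and $y_i^nz_{i+1}$ for $n\geq1$. Multiplication by $y_1+y_2$ kills $M_0$. It sends the other members of \eqref{eq: basis} to elements that are independent in $A$, hence over $B$. So $\Ann(y_1+y_2)=M_0$, for any choice of $z_0$.

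In particular $y_0z_0\in M_0\cap\gm R$, so $y_0z_0\in y_0B_1R_2$, and a change of $z_0$ gives $y_iz_i=0$. Then also $z_1z_2\in M_0$, that is,
\[z_1z_2=y_0(-y_0^2+p_0y_0+q_0+\ell z_1)\qquad\text{with }p_0,q_0,\ell\in B.\]
Replacing $z_2$ by $z_2-\ell y_0$ removes the last term and preserves $y_iz_i=0$. By the lifting principle, $R$ is now defined by \eqref{eq: format} with $x_0=0$, $r_0=p_0-y_0$ and
\[w=\alpha u^3+\beta v^3+\textstyle\sum\mu_iy_i,\qquad\alpha,\beta\in\IC,\quad\mu_0\in B_1.\]
If $\alpha$ or $\beta$ were zero, the coordinate point of $u$ or of $v$ would be a fixed point on $Y$. So we can rescale $u,v$ to get $\alpha=\beta=1$.

For $\ell_0\in B_1$, the change $z_i\mapsto z_i+\ell_jy_j+\ell_ky_k$ preserves $y_iz_i=0$ and adds $\ell_0y_0w+\ell_0^2y_0^2$ to $z_1z_2$. So it preserves the shape of the equations, with
\[\mu_0\mapsto\mu_0+2\ell_0,\qquad q_0\mapsto q_0+\ell_0(u^3+v^3).\]
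If $u^2v^2$ occurs in $q_0$, we arrange $\mu_0=0$ and see that $X$ is exceptional. If not, we arrange $q_0=u^3\xi_0$ with $\xi_0\in B_1$. This is type (I) with $\delta=0$ and $s=u^3$.
\end{proof}

\section{Proof of Theorem A}\label{sec: proof}

Let $\Lambda_5$ and $\Lambda_4$ be the affine spaces of all equations of the form given in Theorems~\ref{thm: 5} and~\ref{thm: 4}. Let $\Lambda_3$ be the affine space of all $(\delta,\xi_0,r_0,s,w)$ of type (I), and $\Lambda_3'$ that of all $(p_0,q_0)$ of type (II). A point $\lambda$ in any of these four spaces $\Lambda$ defines a ring $R_\lambda$ with $R_\lambda/\gm R_\lambda=A$. Put
\[U_\lambda=\Spec R_\lambda\setminus\{0\},\qquad Y_\lambda=\Proj R_\lambda,\qquad X_\lambda=Y_\lambda/\langle\sigma\rangle.\]
The subscheme $\{u=v=0\}=\Spec A\setminus\{0\}$ of $U_\lambda$ is a smooth curve consisting of $d$ free $\IC^*$-orbits. In particular, $\IC^*$ acts freely on $U_\lambda$.

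\begin{lem}\label{lem: flat}
The ring $R_\lambda$ is free over $B$ and Cohen--Macaulay of dimension $3$, and $U_\lambda$ is smooth along $\{u=v=0\}$.
\end{lem}

\begin{proof}
At a point of the smooth curve $\{u=v=0\}$, the embedding dimension of $U_\lambda$ is at most $3$. So $U_\lambda$ is smooth there as soon as its local dimension is at least $3$. For $d=4,5$ the ring is a complete intersection, and all claims follow.

Let $d=3$. At such a point some $y_i$, say $y_0$, is invertible. By \eqref{eq: s2}, \eqref{eq: s1} and \eqref{eq: s3}, used in this order, the five equations $F_1,F_2,G_0,H_0,W$ imply the others. They define $U_\lambda\subset\IA^8$ locally, so $U_\lambda$ is smooth of dimension $3$ at this point.

Put $e=y_0+y_1+y_2$. Since $A$ is free of rank $6$ over $\IC[e]=\IC[t^2]$, six elements generate $R_\lambda$ as a module over the polynomial ring $B[e]$. The fibre of the finite map $(u,v,e)\colon\Spec R_\lambda\to\IA^3$ over $(0,0,1)$ consists of six reduced points, and by the above the map is \'etale at each of them. So the module has rank $6$, and therefore it is free.
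\end{proof}

Thus the Hilbert function of $R_\lambda$ is constant, and the $Y_\lambda$ and the $X_\lambda$ form flat projective families over $\Lambda$. Let $\Lambda^\circ\subset\Lambda$ be the open set where $\langle\sigma\rangle$ acts freely on $Y_\lambda$ and $X_\lambda$ is a Gorenstein stable Godeaux surface. As $R_\lambda$ is Cohen--Macaulay, $Y_\lambda$ is connected. So for $\lambda\in\Lambda^\circ$ the group $T(X_\lambda)$ contains $\IZ/d$, and equals it by Corollary~\ref{cor: cyclic}.

For $\lambda\in\Lambda_3'$ the action is always free. Indeed, at a fixed point \eqref{eq: exceptional} forces first all $y_i$ and then all $z_i$ to vanish, and $\sigma$ permutes the three zeros of $u^3+v^3$ cyclically. Since $Y_\lambda$ is connected and $y_0y_1=0$ on it, exceptional surfaces are non-normal. So $\Lambda_d^\circ\neq\emptyset$ for $d=3,4,5$, by Section~\ref{sec: rings} and fact (3) of Section~\ref{sec: conventions}.

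\begin{lem}\label{lem: smooth}
For $d=3,4,5$ and general $\lambda\in\Lambda_d^\circ$, the surface $X_\lambda$ is smooth.
\end{lem}

\begin{proof}
For $d=3$ we restrict to the dense open set where the $x_i$ are pairwise linearly independent. By Lemma~\ref{lem: flat} and generic smoothness, it suffices to show that the total space of the family $U_\lambda$ is smooth where $(u,v)\neq(0,0)$. By symmetry let $u\neq0$. For $d=5,4,3$ the total space has pure codimension $1,2,5$ respectively, so we need that many equations with independent differentials.

For $d=5$, the derivative of $f$ with respect to its coefficient of $u^5$ is non-zero.

For $d=4$, the coefficient of $u^4$ in $f_0$ does not occur in $f_2$, so we only need $df_2\neq0$. If $(v,x_2)\neq(0,0)$, use the coefficient of $u^3v$ or of $u^2x_2^2$. On $\{v=x_2=0\}$ we have $f_2=y_1^2-y_3^2$, whose differential vanishes only where $y_1=y_3=0$. That would be a fixed point on $Y_\lambda$.

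For $d=3$, at most one $x_i$ vanishes at the point, so after applying $\sigma$ we have $x_1x_2\neq0$. Differentiate $F_0,F_1,F_2,G_0,W$ with respect to the coefficient of $u^2$ in $r_0$, the variables $z_1$ and $z_2$, and the coefficients of $u^3$ in $s$ and in $w$. The resulting matrix is triangular, with non-zero diagonal entries
\[u^2x_1x_2,\quad x_1,\quad x_2,\quad-u^3x_1\xi_2,\quad-u^3.\qedhere\]
\end{proof}

By Theorems~\ref{thm: 5}, \ref{thm: 4} and~\ref{thm: 3}, every non-exceptional surface with $|T(X)|=d$ occurs in the flat family over $\Lambda_d^\circ$. The base is an open subset of an affine space, and the general fibre is smooth, hence non-exceptional, with torsion of order $d$. So these surfaces are smoothable and form an irreducible subset of the moduli space. This proves Theorem~A.\qed

\section{Non-smoothable surfaces with torsion of order three}

We now prove Theorem~B. In this section $Y$ is given by \eqref{eq: exceptional} and $R=R_\lambda$ is its coordinate ring. We write $w=u^3+v^3$ and $\theta_i=-y_i^2+p_iy_i+q_i$. By Lemma~\ref{lem: flat}, $R$ has the $B$-basis \eqref{eq: basis}, and
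\begin{equation}\label{eq: CM}
H^0(\ko_Y(m))=R_m,\qquad H^1(\ko_Y(m))=0\qquad\text{for all }m.
\end{equation}

\begin{prop}\label{prop: example}
For $p_0=0$ and $q_0=u^2v^2$, the quotient $X=Y/\langle\sigma\rangle$ is a Gorenstein stable Godeaux surface.
\end{prop}

\begin{proof}
As a set, $Y$ is the union of the $Y_i=Y\cap\{y_j=y_k=z_i=0\}$. The surface $Y_0$ is the sextic
\[(z_1-w/2)^2=y_0^3-u^2v^2y_0+w^2/4\qquad\text{in }\IP(1,1,2,3).\]
Its discriminant, a multiple of $27w^4-64u^6v^6$, has twelve simple zeros. So $Y_0$ is a smooth del Pezzo surface of degree one with $-K_{Y_0}=\ko(1)$. The divisor $\{y_0=0\}$ on it is the sum of the smooth rational curves $Y_0\cap Y_1$ and $Y_0\cap Y_2$, which meet over the three zeros of $w$.

Up to the action of $\sigma$, there are three kinds of points on the scheme $Y$.
\begin{itemize}
\item Where $y_0\neq0$, the scheme $Y$ coincides with $Y_0$.
\item Where all $y_i$ vanish and $z_0\neq0$, we can locally eliminate $y_0=0$, $z_1=y_2\theta_2/z_0$, $z_2=y_1\theta_1/z_0$, and then $z_0$ using $\sum z_i=w$. The remaining equations reduce to $y_1y_2=0$.
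\item Where all $y_i$ and $z_i$ vanish, we have $w=0$, so the $\theta_i$ are units. In the chart $u=1$ we can locally eliminate $y_i=z_jz_k/\theta_i$, and $v$ using $\sum z_i=w$. The remaining equations reduce to $z_0z_1z_2=0$.
\end{itemize}
So $Y$ has normal crossings, with three components, three double curves and three triple points. In particular it is Gorenstein and slc, and $\chi(\ko_Y)=3-3+3=3$. By adjunction $K_Y|_{Y_i}=K_{Y_i}+\{y_i=0\}=\ko(1)$, so $K_Y$ is ample and $K_Y^2=3$. The action is free and $H^1(\ko_Y)=0$. Hence $X$ is Gorenstein and stable with $K_X^2=\chi(\ko_X)=1$ and $q(X)=p_g(X)=0$.
\end{proof}

\begin{prop}\label{prop: nonsmoothable}
An exceptional surface $X=Y/\langle\sigma\rangle$ is not smoothable.
\end{prop}

\begin{proof}
Let $\mathcal X$ be a flat projective deformation of $X$ over $\IC[[\varepsilon]]$. The \'etale cover extends to $\mathcal Y\to\mathcal X$. The line bundle $\ko_Y(1)$ descends to $X$, and then extends to $\mathcal X$ because $H^2(\ko_X)=0$. Let $\mathcal R$ be the ring of sections of its pullback to $\mathcal Y$. It carries an action of $\sigma$. By \eqref{eq: CM}, it is free over $\IC[[\varepsilon]]$ and $\mathcal R/\varepsilon\mathcal R=R$. We show that $y_0$ has a lift $\tilde y_0\in\mathcal R_2$ with $\tilde y_1\tilde y_2=0$. Then the generic fibre of $\mathcal Y$ is connected but not integral, so the generic fibre of $\mathcal X$ is singular.

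With $M_i$ as in Section~\ref{sec: 3}, the basis \eqref{eq: basis} and its translates by $\sigma$ show that in $R$
\begin{equation}\label{eq: ann}
y_iR=M_i,\qquad\Ann(y_i)=Bz_i\oplus M_j\oplus M_k.
\end{equation}
Suppose that we have lifts such that $\tilde y_1\tilde y_2$ and $\tilde y_0\tilde z_0$ are divisible by $\varepsilon^n$; for $n=1$ any lifts will do. Let $g_0\in R_4$ and $h_0\in R_5$ be the classes of $\tilde y_1\tilde y_2/\varepsilon^n$ and $\tilde y_0\tilde z_0/\varepsilon^n$. Associativity gives
\begin{equation}\label{eq: assoc}
y_0g_0=y_1g_1,\qquad z_1g_0=y_2h_1,\qquad z_2g_0=y_1h_2.
\end{equation}
By the first equation $y_0g_0\in M_0\cap M_1=0$, so
\[g_0=x_0z_0+\alpha y_1^2+\alpha'y_2^2+by_1+b'y_2\]
with $x_0\in B_1$, $\alpha,\alpha'\in\IC$ and $b,b'\in B_2$. Subtracting from $\tilde y_0$ a lift of $\alpha'y_1+\alpha y_2+\sigma^{-1}b'$ multiplied by $\varepsilon^n$, we may assume that $g_0=x_0z_0+by_1$.

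The second equation of \eqref{eq: assoc}, after applying $\sigma$, and the third now read
\[y_0(h_2-x_1\theta_0)=0,\qquad y_1(h_2-x_0\theta_1-bz_2)=0.\]
Consider the $B$-algebra homomorphism $R\to B$ that sends $z_2$ to $w$ and the other $y_i,z_i$ to zero. By \eqref{eq: ann} it kills $\Ann(y_0)$ and $\Ann(y_1)$. Computing the image of $h_2$ in two ways, we get
\begin{equation}\label{eq: obstruction}
x_1q_0-x_0q_1=bw.
\end{equation}
Applying $\sigma$ gives $x_iq_j\equiv x_jq_i\bmod w$ for all $i,j$. If $c\neq0$ is the coefficient of $u^2v^2$ in $q_0$, then
\[3c\,u^2v^2x_0=x_0(q_0+q_1+q_2)\equiv q_0(x_0+x_1+x_2)=0\pmod w.\]
So the cubic $w$ divides the linear form $x_0$. Hence $x_0=0$, then $b=0$ by \eqref{eq: obstruction}, and $g_0=0$.

Now \eqref{eq: assoc} gives $y_1h_0=y_2h_0=0$, so $h_0\in y_0R$ by \eqref{eq: ann}. Changing $\tilde z_0$ by a multiple of $\varepsilon^n$ we get $h_0=0$. Both products are then divisible by $\varepsilon^{n+1}$. The successive lifts converge $\varepsilon$-adically, and the limit satisfies $\tilde y_1\tilde y_2=0$.
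\end{proof}

\begin{proof}[Proof of Theorem B]
It remains to count components. By Proposition~\ref{prop: example}, the exceptional surfaces are parametrised by a non-empty open subset of $\Lambda_3'$, so they form an irreducible set. By Theorem~A, the other surfaces with $|T(X)|=3$ form an irreducible set in which the smooth ones are dense. The closure of the first set contains no smooth surface. The closure of the second contains no exceptional surface, by Proposition~\ref{prop: nonsmoothable}.
\end{proof}

\begin{rem}
The argument of \cite{FR} fails at the first proposition of \cite[\S4.3]{FR}, according to which the preimage in $Y$ of a paracanonical curve is canonically embedded in $\IP^3$. The proof there discards the relation $e_0^2=e_2\kappa$ that appears in Lemma~\ref{lem: degenerate}, but this relation can hold. In Proposition~\ref{prop: example} the curve $\{u=0\}\subset Y$ is a cycle of three elliptic curves. Its canonical bundle has degree $2$ on each of them, so it is not very ample.
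\end{rem}

\end{document}
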